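\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Be}{\operatorname{Beta}}
\newcommand{\Dir}{\operatorname{Dirichlet}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\logit}{\operatorname{logit}}

\begin{document}

\title{\bf Which beta distributions fit in a composition?\\ Joint models for microbial abundances with taxon-specific overdispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proportions of the categories in a population are often modeled one at a time, each by its own beta distribution.
In microbiome studies this lets every taxon have its own overdispersion, which is the basis of tests for dysbiosis.
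However, proportions cannot add up to more than one, and it has not been known when such models can all be true at once.
The standard joint model, the Dirichlet, forces all taxa to share one overdispersion.
In this paper, we answer the question completely.
The distributions $\Be(a_j,b_j)$ are the margins of a random vector with sum at most one if and only if their means add up to at most one and $a_j\le b_i$ for all $i\ne j$.
In particular, this settles the joint mixability problem for beta proportions.
When all $b_j\geq1$ and the inequalities $a_j\le b_i$ are strict, we construct the joint law by stick-breaking.
The result is a generalization of the Dirichlet-multinomial with exactly beta-binomial margins, a separate overdispersion for each taxon, and explicit correlations that can have either sign.
We deduce sharp limits on differential variability, an exact criterion for consistency across taxonomic ranks, and the corresponding criterion for negative binomial models.
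\end{abstract}

\section{Introduction}

A random vector of proportions is one of the basic objects of statistics, and the beta distribution is the usual model for each of its coordinates.
It is therefore natural to ask which beta distributions can be the coordinates of the same vector.
The Dirichlet distribution gives one answer, in which the sum of the two beta parameters is the same for every coordinate.
This restriction is rarely plausible, because some categories are more stable than others.

The question is particularly relevant to microbiome studies.
\citet{martin2020} model the read count of a taxon as beta-binomial, with covariates acting on both its expected relative abundance and its overdispersion.
Their method, \texttt{corncob}, can thus test for differential variability, a possible signature of dysbiosis.
It is fitted to each taxon separately.
They point out that this ignores the compositional constraint, and they leave a multivariate extension as an open problem.
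Without one, we do not know whether a collection of taxon-level models describes any community at all.
Nor do we know whether one taxon can become more variable while the rest of the community stays as it was.

There is an obvious obstruction.
If taxon $i$ fills almost the whole sample, then taxon $j$ must be almost absent.
For $\Be(a_i,b_i)$ and $\Be(a_j,b_j)$ margins, comparing the probabilities of these two events gives $a_j\le b_i$.
In this paper we prove that, apart from the constraint on the means, \emph{this is the only obstruction}, for any number of taxa and all parameter values.
For example, $\Be(3,6)$, $\Be(4,8)$ and $\Be(5,10)$ are the margins of three proportions that sum to one.
The distributions $\Be(3,6)$, $\Be(4,8)$ and $\Be(7,14)$ are not, although they have the same means and their standard deviations satisfy the triangle inequality.

In the range of parameters that is typical of microbial data, our proof is constructive.
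We modify the stick-breaking representation of the Dirichlet distribution by letting the size of each piece depend on the taxon that receives it.
The requirement that every margin be beta then reduces to a distributional fixed-point equation, which an alternating series solves.

We proceed as follows.
Section~\ref{s:lit} reviews earlier work.
Section~\ref{s:model} states the characterization and presents the joint model.
Section~\ref{s:cons} gives consequences for testing and regression, and Section~\ref{s:disc} discusses limitations.
All proofs are in the appendices.

\section{Literature Review}\label{s:lit}

Two lines of work bear on our question: models on the simplex, and the theory of distributions with given margins.

The Dirichlet-multinomial \citep{mosimann1962} is a standard joint model for microbial counts \citep{larosa2012,chen2013}.
It has beta-binomial margins, but only one overdispersion parameter, and all of its correlations are negative.
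Its usual generalizations gain flexibility by giving up beta margins.
The margins are products of beta variables in the model of \citet{connor1969}, and mixtures of beta distributions in that of \citet{ongaro2013}.
Logistic-normal models \citep{aitchison1986} do not have beta margins either.
Conversely, multivariate distributions with arbitrary beta margins \citep{olkin2015,trick2021} live on the cube and do not respect the constraint on the sum.
The same gap arises in prior elicitation, where beta margins supplied by an expert are adjusted to fit a Dirichlet distribution \citep{zapata2014}.

In probability, distributions are called \emph{jointly mixable} if they are the margins of a vector with constant sum.
Explicit criteria are known only for special families; see \citet{wang2015} for a survey and \citet{mohammed2026} for a recent account.
The main ones cover monotone densities \citep{wang2011,wang2016}, symmetric unimodal and elliptical distributions \citep{wang2016}, and identical concave densities \citep{puccetti2012}.
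The closest result to ours is the theorem of \citet{wang2016} on monotone densities.
It shows that beta distributions with means summing to one are jointly mixable when $a_j\le1\le b_j$ for every $j$.
It does not apply once a margin has an interior mode or is U-shaped.
Its proof is combinatorial and does not describe the joint law, and \citet[Open Problem~2]{wang2015} asks for probabilistic proofs of such results.
Our construction is a proof of this kind for beta margins with all $b_j\ge1$.
We use the theorem of \citet{wang2016} as an ingredient for the remaining parameter values.

Our construction builds on the stick-breaking representation of \citet{sethuraman1994} and on its interpretation as an iteration of random affine maps \citep{diaconis1999}.
Further affine iterations with beta or Dirichlet limits are given by \citet{hitczenko2014} and \citet{mckinlay2015}.
We also borrow the idea of neutrality from \citet{connor1969}, and that of matrix scaling from \citet{sinkhorn1964}.
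To our knowledge, neither the characterization nor the joint model below has appeared before.

\section{The Joint Beta-Binomial Model}\label{s:model}

\subsection{Compatibility of Taxon-Level Models}

Consider a single sample with sequencing depth $M$, and index the taxa by $j=1,\dots,K$.
The model of \citet{martin2020} for taxon $j$ is
\begin{equation}\label{eq:bb}
W_j\mid Z_j\sim\operatorname{Binomial}(M,Z_j),\qquad Z_j\sim\Be(a_j,b_j),
\end{equation}
with $a_j,b_j>0$.
Table~\ref{tab} lists the notation.
We call a nonnegative random vector whose coordinates sum to one a \emph{composition}.

\begin{table}[ht]
\centering
\begin{tabular}{c|l}
\textbf{Notation} & \textbf{Meaning for taxon $j$}\\\hline
$W_j$, $Z_j$ & read count and latent relative abundance\\
$\mu_j=a_j/(a_j+b_j)$ & expected relative abundance\\
$\phi_j=1/(a_j+b_j+1)$ & overdispersion, so that $\operatorname{Var}(Z_j)=\phi_j\mu_j(1-\mu_j)$\\
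$\gamma_j=\phi_j/(1-\phi_j)$ & overdispersion odds, so that $a_j=\mu_j/\gamma_j$ and $b_j=(1-\mu_j)/\gamma_j$
\end{tabular}
\caption{Notation. Subscripts index taxa; the sample index is suppressed.}\label{tab}
\end{table}

Our main result says when the $K$ models \eqref{eq:bb} can hold together.
It allows for taxa that have been left out of the analysis.

\begin{thm}\label{thm:main}
Let $K\ge2$ and $a_j,b_j>0$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] There is a random vector with $Z_j\sim\Be(a_j,b_j)$ for every $j$ and $\sum_jZ_j\le1$ almost surely.
\item[(b)] For infinitely many depths $M$, there is a random vector of counts with the beta-binomial margins \eqref{eq:bb} and $\sum_jW_j\le M$ almost surely.
\item[(c)] The parameters satisfy $\sum_j\mu_j\le1$ and
\begin{equation}\label{eq:cond}
a_j\le b_i\qquad\text{for all }i\ne j.
\end{equation}
\end{enumerate}
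When these hold, (b) holds at every depth. If also $\sum_j\mu_j=1$, then $\sum_jZ_j=1$ and $\sum_jW_j=M$ almost surely.
\end{thm}

The proof is in Appendix~\ref{A:main}.
We call models that satisfy (c) \emph{compatible}.
Thus beta models are compatible as soon as their means fit and every pair of them is compatible.
In terms of the overdispersions, \eqref{eq:cond} reads
\begin{equation}\label{eq:cone}
\mu_j\gamma_i\le(1-\mu_i)\gamma_j,\qquad\text{that is,}\qquad
\logit\phi_i-\logit\phi_j\le\log\frac{1-\mu_i}{\mu_j}.
\end{equation}
For $K\ge3$ and fixed means summing to one, the admissible vectors $(\gamma_1,\dots,\gamma_K)$ form a polyhedral cone of full dimension.
The Dirichlet distributions occupy a single ray of this cone.

\subsection{Construction of the Joint Model}\label{ss:constr}

Suppose now that
\begin{equation}\label{eq:strict}
K\ge3,\qquad \sum_j\mu_j=1,\qquad b_j\ge1\text{ for all }j,\qquad a_j<b_i\text{ for all }i\ne j.
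\end{equation}
The condition $b_j\ge1$ says that the density of $Z_j$ is bounded near one.
It is equivalent to $\phi_j\le(1-\mu_j)/(2-\mu_j)$, so for a rare taxon it allows overdispersion up to nearly $1/2$.
We interpret $\Be(p,0)$ as the point mass at one.
The construction has three steps.

\medskip\noindent\textbf{Step 1.}
For each taxon $j$, run a Markov chain on the taxa that starts at $I_0=j$ and moves from $l$ to $i\ne l$ with probability $\mu_i/(1-\mu_l)$.
Given the chain, draw independent variables $B_n\sim\Be(a_{I_{n-1}}+1,\ b_{I_n}-a_{I_{n-1}})$, and set
\begin{equation}\label{eq:R}
R_j=1-B_1+B_1B_2-B_1B_2B_3+\cdots.
\end{equation}

\noindent\textbf{Step 2.}
Let $S_j\sim\Be(1,b_j-1)$ be independent of $R_j$.
Define the law of a taxon label $J$ and a fraction $V$ by
\begin{equation}\label{eq:JV}
\Prob(J=j,\ V\in A)=\frac{\mu_jb_j}{c_*}\,\E\!\left[\frac{\ind\{R_jS_j\in A\}}{R_j}\right],
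\qquad c_*=\sum_i\mu_ib_i\,\E[R_i^{-1}].
\end{equation}

\noindent\textbf{Step 3.}
Let $(J_n,V_n)_{n\ge1}$ be independent copies of $(J,V)$.
At stage $n$, break off the fraction $V_n$ of what remains of a unit stick and give it to taxon $J_n$:
\begin{equation}\label{eq:stick}
Z_j=\sum_{n\ge1}\ind\{J_n=j\}\,V_n\prod_{m<n}(1-V_m).
\end{equation}

\begin{thm}\label{thm:stick}
Under \eqref{eq:strict}, the series \eqref{eq:R} converges, $c_*<\infty$, and \eqref{eq:stick} defines a composition with the following properties.
\begin{enumerate}
\item[(i)] $Z_j\sim\Be(a_j,b_j)$ for every $j$.
\item[(ii)] For $i\ne j$ we have $\operatorname{Cov}(Z_i,Z_j)=-\mu_i\mu_j(p_i+p_j)$, where $p$ is the unique solution of
\begin{equation}\label{eq:p}
\sum_{i\ne j}\mu_i(p_i+p_j)=(1-\mu_j)\phi_j,\qquad j=1,\dots,K.
\end{equation}
\item[(iii)] If all the $\phi_j$ are equal, then $Z\sim\Dir(a_1,\dots,a_K)$.
\end{enumerate}
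\end{thm}

The proof is in Appendix~\ref{A:stick}.
Taking $W\mid Z\sim\operatorname{Multinomial}(M,Z)$ gives a joint model for the counts that respects the compositional constraint and has exactly the margins \eqref{eq:bb}.
It has $2K-1$ free parameters, compared with $K$ for the Dirichlet-multinomial.

The model also produces positive correlations.
For example, take ten taxa with $\mu_j=0.1$, where $\phi_1=\phi_2=0.01$ and the other eight have $\phi_j=0.05$.
Then \eqref{eq:strict} holds, $p_1=p_2=-0.015$, and $\operatorname{Corr}(Z_1,Z_2)=1/3$.
The two stable taxa move together because both are displaced when an unstable taxon blooms.

\section{Consequences for Testing and Regression}\label{s:cons}

Results in this section that need proof are proved in Appendix~\ref{A:cons}.

\subsection{Limits on Differential Variability}

Suppose that the means are fixed with sum at most one, and that the taxa other than $j$ are compatible.
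By Theorem~\ref{thm:main}, the possible overdispersions of taxon $j$ are exactly those with
\begin{equation}\label{eq:range}
\frac{\mu_j}{\min_{i\ne j}b_i}\ \le\ \gamma_j\ \le\ \frac{1-\mu_j}{\max_{i\ne j}a_i}.
\end{equation}
In particular, if the other taxa share a common value $\gamma$ and the largest of their means is $\mu^*$, then the exact range is
\[
\frac{\mu_j}{1-\mu^*}\le\frac{\gamma_j}{\gamma}\le\frac{1-\mu_j}{\mu^*}.
\]
For $K\ge3$ this interval contains one in its interior.
Differential variability in a single taxon, with the marginal law of every other taxon unchanged, is therefore a coherent hypothesis, although no Dirichlet model can express it.
However, its size is limited.
If another taxon makes up a fifth of this community, the overdispersion odds of taxon $j$ cannot rise by a factor of five without a change in the law of some other taxon.

\subsection{Consistency across Taxonomic Ranks}

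Counts are often analyzed at several ranks, such as species, genus and family.
This requires sums of beta variables to be beta again.
Consider a finite rooted tree, and assign a distribution $\Be(a_v,b_v)$ with mean $\mu_v$ to each node $v$ other than the root.
Give the root mean one.

\begin{cor}\label{cor:tree}
There exist $Z_v\sim\Be(a_v,b_v)$, with $Z_{\rm root}=1$, such that every internal node is the sum of its children, if and only if
\begin{enumerate}
\item[(i)] the mean of every internal node is the sum of the means of its children;
\item[(ii)] $a_u\le b_{u'}$ whenever $u$ and $u'$ are distinct siblings; and
\item[(iii)] $a_u\le a_v$ and $b_u\ge b_v$ whenever $u$ is a child of a node $v$ other than the root.
\end{enumerate}
\end{cor}

The overdispersion of an internal node fixes the total covariance among its children.
Corollary~\ref{cor:tree} thus also gives a way to specify correlation within clades while keeping every margin beta.

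\subsection{Negative Binomial Models}

Negative binomial models for counts \citep{robinson2010,love2014} have gamma latent abundances.
The same question can be asked of them.

\begin{cor}\label{cor:gamma}
For $j=0,\dots,K$, let $G_j$ be the gamma distribution with shape $a_j$ and rate $c_j$.
There exist $X_j\sim G_j$ with $X_0=X_1+\dots+X_K$ if and only if
\[
\frac{a_0}{c_0}=\sum_{j\ge1}\frac{a_j}{c_j},\qquad\text{and}\qquad a_j\le a_0,\quad c_j\ge c_0\quad\text{for all }j\ge1.
\]
\end{cor}

That is, the means must add, and the total must have the largest shape and the largest scale.
Conditionally independent Poisson counts with means $MX_1,\dots,MX_K$ then have the prescribed negative binomial margins and a negative binomial total.

\subsection{Covariates}

With a single categorical covariate, Theorem~\ref{thm:main} applies within each group.
With a continuous covariate, the link for the means has to change.

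\begin{prop}\label{prop:logit}
Let $K\ge3$ and $\logit\mu_j(x)=c_j+d_jx$.
If $\sum_j\mu_j(x)=1$ on an interval, then $d_j=0$ for every $j$.
\end{prop}

A multinomial logit link for $\mu(x)$ removes this difficulty.
For the overdispersions, suppose that all $\mu_j\le1/2$.
Then $a_j\le b_j$, so \eqref{eq:cond} says that $\max_ja_j\le\theta\le\min_jb_j$ for some $\theta>0$.
Hence the compatible overdispersions are exactly
\[
\gamma_j=\frac{\mu_j+(1-2\mu_j)t_j}{\theta},\qquad \theta>0,\quad t_j\in[0,1].
\]
Any regression for $\theta(x)$ and the $t_j(x)$ therefore defines a valid joint model, in which the likelihood of each taxon is still beta-binomial.

\section{Discussion}\label{s:disc}

We have determined exactly which taxon-level beta-binomial models can describe one community.
The answer is a set of pairwise inequalities that can be checked directly from the parameters.
It shows that taxon-specific overdispersion does not conflict with compositionality, and it quantifies how far the stability of one taxon is tied to that of the others.

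There are three limitations.
First, our explicit construction requires \eqref{eq:strict}.
For other parameter values, the proof of existence uses a limit or the theorem of \citet{wang2016}, together with Brouwer's theorem when a margin is U-shaped.
Second, we have no closed form for the joint likelihood.
The marginal likelihoods involve all $2K-1$ parameters, so composite likelihood is a natural approach to estimation, but we have not studied its efficiency or applied the model to data.
Third, the margins need not determine the joint law.
A description of all the correlation matrices that can accompany given beta margins remains open.

\appendix

\section{Preliminary Lemmas}\label{A:prelim}

We write $\law(X)$ for the law of $X$, and $U$ for a uniform variable on $(0,1)$.
When we form products of variables with specified laws, the factors are independent.
We use the classical product rule
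\begin{equation}\label{eq:prod}
\Be(p,q)\cdot\Be(p+q,r)=\Be(p,q+r),
\end{equation}
which follows by comparing moments.

\begin{lemma}\label{lem:factor}
Let $a\le a'$, $b\ge b'$ and $X'\sim\Be(a',b')$.
There is a $(0,1]$-valued variable $Y$ such that $X'Y\sim\Be(a,b)$.
\end{lemma}

\begin{proof}
For $X\sim\Be(a,b)$ and $t\ge0$, the integral representation of the digamma function gives
\[
\log\E X^t=\int_0^\infty(e^{-tx}-1)\,\frac{e^{-ax}(1-e^{-bx})}{x(1-e^{-x})}\,dx .
\]
The L\'evy density here decreases in $a$ and increases in $b$.
So the difference between the densities for $(a,b)$ and $(a',b')$ is the L\'evy density of a nonnegative infinitely divisible variable.
Take this variable to be $-\log Y$.
\end{proof}

We will use the following result of \citet{wang2016}, also stated in \citet[Section~2.2(e)]{wang2015}.
\emph{Distributions with nonincreasing densities on their supports $[0,r_j]$, and with means $m_j$, are jointly mixable if and only if}
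\begin{equation}\label{eq:ww}
\max_jr_j\le\sum_jm_j\le\sum_jr_j-\max_jr_j .
\end{equation}

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item[(i)] Distributions with nonincreasing densities on $(0,1)$ and means summing to one are the margins of a composition.
\item[(ii)] Fix $i$. Let $\Lambda$ be $[0,1]$-valued, and let $Y_j$, $j\ne i$, be $(0,1]$-valued with $\sum_{j\ne i}\E Y_j=1$.
There is a composition whose $i$th margin is $\law(1-U\Lambda)$ and whose other margins are $\law(U\Lambda Y_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $r_j\le1$ and $m_j\le r_j/2$.
Hence $\sum_jr_j\ge2$, and \eqref{eq:ww} holds.
For (ii), part (i) gives a composition $X$ with $X_i$ uniform and $X_j\sim\law(UY_j)$ for $j\neq i$.
Take $\Lambda$ independent of $X$, and set $Z_i=1-\Lambda(1-X_i)$ and $Z_j=\Lambda X_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stick}}\label{A:stick}

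We first show in Lemma~\ref{lem:flux} that certain upward and downward moves of a beta variable have effects of the same form.
The variables $R_j$ are chosen so that these effects cancel for every taxon.

\begin{lemma}\label{lem:flux}
Let $X\sim\Be(a,b)$, $\mu=a/(a+b)$ and $(D_0,D_1,D_2)\sim\Dir(1,a,b)$.
Let $r\in(0,1]$, and let $g$ be a polynomial.
\begin{enumerate}
\item[(i)] If $b\ge1$ and $S\sim\Be(1,b-1)$, then
\[
\frac br\,\E\big[g(X+rS(1-X))-g(X)\big]=(1-\mu)\,\E g'(D_1+rD_0).
\]
\item[(ii)] If $c\ge1$, $c>a$, $S\sim\Be(1,c-1)$ and $B\sim\Be(a+1,c-a)$, then
\[
\frac cr\,\E\big[g(X-rSX)-g(X)\big]=-\mu\,\E g'\big(D_1+(1-rB)D_0\big).
\]
\end{enumerate}
Here $X$, $S$, $B$ and $(D_0,D_1,D_2)$ are independent.
\end{lemma}

\begin{proof}
Let $T_c\sim\Be(1,c)$.
If $S\sim\Be(1,c-1)$, then $\Prob(S>t)=(1-t)^{c-1}$ for $0\le t<1$.
So for any polynomial $\varphi$,
\begin{equation}\label{eq:equil}
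c\,\E[\varphi(S)-\varphi(0)]=\int_0^1\varphi'(t)\,c(1-t)^{c-1}dt=\E\varphi'(T_c).
\end{equation}
By \eqref{eq:equil}, the left side of (i) equals
\[
\E\big[(1-X)g'(X+rT_b(1-X))\big]=(1-\mu)\,\E g'\big(X'+rT_b(1-X')\big),
\]
where $X'\sim\Be(a,b+1)$.
The pair $(T_b(1-X'),X')$ has the law of $(D_0,D_1)$, which proves (i).

Likewise, the left side of (ii) equals $-\mu\,\E g'(X''-rT_cX'')$, where $X''\sim\Be(a+1,b)$.
By \eqref{eq:prod} we may replace $T_c$ with $T_aB$.
The pair $(T_aX'',(1-T_a)X'')$ has the law of $(D_0,D_1)$.
Hence $X''-rBT_aX''$ has the law of $D_1+(1-rB)D_0$.
\end{proof}

For $i\ne j$, let $B_{ji}\sim\Be(a_j+1,b_i-a_j)$.

\begin{lemma}\label{lem:R}
Under \eqref{eq:strict}, the series \eqref{eq:R} converges, $0<R_j<1$ almost surely, and $\E R_j^{-1}<\infty$.
The laws of the $R_j$ are the unique laws on $[0,1]$ that satisfy
\begin{equation}\label{eq:fixed}
\law(1-R_j)=\sum_{i\ne j}\frac{\mu_i}{1-\mu_j}\,\law(B_{ji}R_i),\qquad j=1,\dots,K.
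\end{equation}
\end{lemma}

\begin{proof}
Since $\max_{i\neq j}\E B_{ji}<1$, the expectation of $B_1\cdots B_n$ decays geometrically.
So the series converges absolutely.
Its terms alternate and decrease, so $1-B_1\le R_j\le1-B_1(1-B_2)$, and $0<R_j<1$.
Conditioning on $I_1$ gives \eqref{eq:fixed}.
Iterating \eqref{eq:fixed} $n$ times expresses any solution as a partial sum of \eqref{eq:R} plus an error of at most $B_1\cdots B_n$.
This proves uniqueness.

Choose an integer $N$ with $\epsilon=1/N<\min_{i\ne j}(b_i-a_j)$, so that $\E(1-B_{ji})^{-\epsilon}<\infty$.
Suppose that $0\le q<1$ and $\E R_j^{-q}<\infty$ for all $j$.
Since $q<a_j+1$, we have $\E B_{ji}^{-q}<\infty$.
Thus \eqref{eq:fixed} gives $\E(1-R_j)^{-q}<\infty$ for all $j$.
Now $1-BR\ge\max(1-B,1-R)$, so
\[
\E(1-B_{ji}R_i)^{-(q+\epsilon)}\le\E(1-B_{ji})^{-\epsilon}\ \E(1-R_i)^{-q}<\infty .
\]
By \eqref{eq:fixed} again, $\E R_j^{-(q+\epsilon)}<\infty$ for all $j$.
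Starting from $q=0$, we reach the exponent one after $N$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stick}]
By Lemma~\ref{lem:R}, \eqref{eq:JV} is a probability distribution and $V>0$ almost surely.
Hence $\prod_{m\le n}(1-V_m)\to0$, and \eqref{eq:stick} is a composition.

\emph{Part (i).}
Fix $j$, and let $X\sim\Be(a_j,b_j)$ be independent of $(J,V)$.
Put $\Psi(x)=(1-V)x+V\ind\{J=j\}$.
For a polynomial $g$, \eqref{eq:JV} gives
\begin{align*}
c_*\,\E\big[g(\Psi(X))-g(X)\big]
&=\mu_j\,\E\Big[\frac{b_j}{R_j}\big\{g(X+R_jS_j(1-X))-g(X)\big\}\Big]\\
&\quad+\sum_{i\ne j}\mu_i\,\E\Big[\frac{b_i}{R_i}\big\{g(X-R_iS_iX)-g(X)\big\}\Big].
\end{align*}
Apply Lemma~\ref{lem:flux} conditionally on the $R_i$, with $c=b_i$ in the $i$th term of the sum.
The right side becomes
\[
\mu_j(1-\mu_j)\,\E g'(D_1+R_jD_0)-\mu_j\sum_{i\ne j}\mu_i\,\E g'\big(D_1+(1-B_{ji}R_i)D_0\big),
\]
which is zero by \eqref{eq:fixed}.
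So $\Psi(X)\sim\Be(a_j,b_j)$.
Let $\Psi_n$ be the map built from $(J_n,V_n)$, with $X$ independent of the whole sequence.
Then $\Psi_1\circ\dots\circ\Psi_n(X)$ has law $\Be(a_j,b_j)$ for every $n$, and it converges almost surely to $Z_j$.

\emph{Part (ii).}
We have $Z_j=(1-V_1)Z_j'+V_1\ind\{J_1=j\}$, where $Z'$ is a copy of $Z$ independent of $(J_1,V_1)$.
By \eqref{eq:JV}, $\E[V\ind\{J=j\}]=\mu_j/c_*$.
Define $\ell_j$ by $\E[V^2\ind\{J=j\}]=\ell_j\mu_j/c_*$, and let $\bar\ell=\sum_j\mu_j\ell_j\le1$.
Taking the expectation of $Z_iZ_j$ for $i\ne j$ gives
\[
(2-\bar\ell)\,\E Z_iZ_j=\mu_i\mu_j(2-\ell_i-\ell_j).
\]
This is the stated covariance, with $p_j=(\ell_j-\bar\ell/2)/(2-\bar\ell)$.
Equation \eqref{eq:p} is the identity $\operatorname{Var}(Z_j)=-\sum_{i\ne j}\operatorname{Cov}(Z_i,Z_j)$.
If $p$ solves the homogeneous system, then multiplying its $j$th equation by $\mu_jp_j$ and summing gives $\sum_{i<j}\mu_i\mu_j(p_i+p_j)^2=0$.
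Since $K\ge3$, this forces $p=0$.

\emph{Part (iii).}
Let $a_j+b_j=s$ for all $j$.
By \eqref{eq:prod}, the laws $\Be(b_j+1,a_j+1)$ solve \eqref{eq:fixed}, so they are the laws of the $R_j$.
Then $\E R_j^{-1}=(s+1)/b_j$, and weighting by $R_j^{-1}$ turns the law of $R_j$ into $\Be(b_j,a_j+1)$.
By \eqref{eq:JV} and \eqref{eq:prod}, $\Prob(J=j)=\mu_j$, and $V\sim\Be(1,s)$ independently of $J$.
Thus \eqref{eq:stick} is the representation of the Dirichlet distribution due to \citet{sethuraman1994}.
\end{proof}

\section{A Decomposition for U-Shaped Margins}\label{A:split}

The construction of Section~\ref{ss:constr} is not available when some $b_j<1$.
To handle U-shaped margins, we will match the increasing part of each density with pieces of the decreasing parts of the others.
Proposition~\ref{prop:split} supplies the pieces.
Lemma~\ref{lem:matrix} chooses their means, and Lemma~\ref{lem:power} constructs pieces with those means.

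Throughout this appendix, $\sum_j\mu_j=1$ and \eqref{eq:cond} holds.
Define
\[
\alpha_j=\frac{a_j}{1+a_j},\qquad \beta_j=\frac{b_j}{1+b_j},\qquad
e_j=\frac{1+a_j}{1+a_j+b_j},\qquad x_j=e_j\alpha_j .
\]
Then $\alpha_j\le\beta_i$ for $i\ne j$, and direct calculation gives
\begin{gather}
1-e_j=\beta_j(1-x_j),\qquad \mu_j(1-e_j)=(1-\mu_j)x_j,\label{eq:id1}\\
e_j=\frac{\mu_j(1+a_j)}{\mu_j+a_j},\qquad x_j=\frac{\mu_jb_j}{1-\mu_j+b_j}.\label{eq:id2}
\end{gather}
For a set $A$ of taxa we write $\mu(A)=\sum_{j\in A}\mu_j$, and similarly for other vectors.

\begin{lemma}\label{lem:ineq}
Let $D$ be a set of taxa, let $i\in D$, and let $a^*=\max_{j\in D}a_j$. Then
\[
1-e_i-\beta_i\,e(D\setminus\{i\})\le\frac{a^*(1-\mu(D))}{a^*+\mu(D)} .
\]
\end{lemma}

\begin{proof}
Write $a,b,\mu,\beta,x$ for the quantities of taxon $i$.
Let $y=\mu(D\setminus\{i\})\in[0,1-\mu]$ and $c=\min(a^*,b)$.
Each $j\in D\setminus\{i\}$ has $a_j\le c$, so \eqref{eq:id2} gives
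\[
e_j\ge\frac{\mu_j(1+c)}{\mu_j+c}\ge\frac{\mu_j(1+c)}{y+c}.
\]
Hence $1-e(D\setminus\{i\})\le c(1-y)/(y+c)$.
By \eqref{eq:id1}, it suffices to prove that
\begin{equation}\label{eq:quad}
\frac{a^*(1-\mu-y)}{a^*+\mu+y}-\beta\left\{\frac{c(1-y)}{y+c}-x\right\}\ge0\qquad\text{for }0\le y\le1-\mu .
\end{equation}
Multiplying by $(1+b)(y+c)(a^*+\mu+y)$ turns the left side into a quadratic in $y$.
Its leading coefficient is $b(c-a^*)+(bx-a^*)$.
This is negative, because $c\le a^*$ and $bx=ab/(1+a+b)<a\le a^*$.
So we need only check the endpoints.
At $y=0$, the subtracted term is $\beta(1-x)=1-e_i=a(1-\mu)/(a+\mu)$, and \eqref{eq:quad} follows from $a\le a^*$.
At $y=1-\mu$, \eqref{eq:quad} says that $\mu c/(1-\mu+c)\le x$, which follows from \eqref{eq:id2} and $c\le b$.
\end{proof}

\begin{lemma}\label{lem:matrix}
There exist $\rho_j\in[\alpha_j,1]$ and numbers $m_{ij}$, $i\ne j$, such that
\begin{align}
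&\beta_i\rho_j\le m_{ij}\le\min(\beta_i,\rho_j),\label{eq:m1}\\
&\textstyle\sum_{i\ne j}\mu_im_{ij}=(1-\mu_j)\alpha_j\quad\text{for every }j,\label{eq:m2}\\
&\textstyle\sum_{j\ne i}e_jm_{ij}=1-e_i\quad\text{for every }i.\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
For $\pi\in\prod_i[\beta_i,1]$, set $m_{ij}=\min(\beta_i,\pi_i\rho_j)$, where $\rho_j\in[\alpha_j,1]$ is chosen to satisfy \eqref{eq:m2}.
This is possible because the left side of \eqref{eq:m2} is continuous in $\rho_j$, is at most $(1-\mu_j)\alpha_j$ at $\rho_j=\alpha_j$, and equals $\sum_{i\ne j}\mu_i\beta_i\ge(1-\mu_j)\alpha_j$ at $\rho_j=1$.
Each $m_{ij}$ is nondecreasing in $\rho_j$, so all solutions $\rho_j$ give the same $m_{ij}$.
By compactness, the $m_{ij}$ are therefore continuous in $\pi$.
They always satisfy \eqref{eq:m1}.

Let $\Delta_i=1-e_i-\sum_{j\ne i}e_jm_{ij}$.
By \eqref{eq:m2} and \eqref{eq:id1}, $\sum_i\mu_i\Delta_i=0$.
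Apply Brouwer's theorem to the map that sends each $\pi_i$ to the point of $[\beta_i,1]$ nearest to $\pi_i+\Delta_i$.
At a fixed point, $\Delta_i>0$ implies $\pi_i=1$, and $\Delta_i<0$ implies $\pi_i=\beta_i$.
We show that every $\Delta_i$ vanishes there.
If not, both signs occur.
Put $\sigma_j=e_j\rho_j$, and note that $\sigma_j\ge x_j$.

Take $k$ with $\Delta_k<0$.
Then $m_{kj}=\beta_k\rho_j$, so $\beta_k\sum_{j\ne k}\sigma_j>1-e_k=\beta_k(1-x_k)$.
Since $\sigma_k\ge x_k$, we obtain
\begin{equation}\label{eq:big}
\sum_j\sigma_j>1 .
\end{equation}

Next take $i$ with the largest value of $\Delta_i$, which is positive.
Then $m_{ij}=\min(\beta_i,\rho_j)$.
Let $D=\{i\}\cup\{j:\rho_j>\beta_i\}$, let $N$ be its complement, and let $a^*=\max_{j\in D}a_j$.
By Lemma~\ref{lem:ineq},
\begin{equation}\label{eq:tau}
0<\Delta_i+\sigma(N)=1-e_i-\beta_i\,e(D\setminus\{i\})\le\tau,\qquad\text{where }\tau=\frac{a^*\mu(N)}{a^*+\mu(D)}.
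\end{equation}
In particular, $\mu(N)>0$.
For every $l\in D$, the bound $m_{lj}\le\rho_j$ and the choice of $i$ give
\[
1-e_l-\sum_{j\in D\setminus\{l\}}e_jm_{lj}=\Delta_l+\sum_{j\in N}e_jm_{lj}\le\Delta_i+\sigma(N)\le\tau .
\]
Multiply by $\mu_l$ and sum over $l\in D$.
By \eqref{eq:id1} and \eqref{eq:m2}, $\sum_{l\in D}\mu_l(1-e_l)=\sum_{j\in D}e_j\sum_{l\ne j}\mu_lm_{lj}$.
Hence
\[
\sum_{j\in D}e_j\sum_{l\in N}\mu_lm_{lj}\le\mu(D)\,\tau .
\]
For $j\in D$ and $l\in N$ we have $m_{lj}\ge\beta_l\rho_j$ and $b_l\ge a^*$.
So the left side is at least $\sigma(D)\mu(N)a^*/(1+a^*)$, and
\[
\sigma(D)\le\frac{\mu(D)(1+a^*)}{a^*+\mu(D)}=1-\tau .
\]
By \eqref{eq:tau}, $\sigma(N)<\tau$.
Adding these two bounds contradicts \eqref{eq:big}.
\end{proof}

Write $U_q$ for a $\Be(q,1)$ variable, so that $\E U_q^t=q/(q+t)$.

\begin{lemma}\label{lem:power}
Fix $j$, and let the $m_{ij}$ satisfy \eqref{eq:m1} and \eqref{eq:m2}.
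There are $(0,1]$-valued variables $\Xi_{ij}$, $i\ne j$, with $\E\Xi_{ij}=m_{ij}/\beta_i$ and
\[
\sum_{i\ne j}\mu_i\,\law(U_{b_i}\Xi_{ij})=(1-\mu_j)\,\law(U_{a_j}).
\]
\end{lemma}

\begin{proof}
Write $a=a_j$, $m_i=m_{ij}$ and $\Xi_i=\Xi_{ij}$; all sums are over $i\ne j$.
Let $\kappa=(1-\mu_j)a$ and $H=\sum_i\mu_i(b_i-a)\ge0$.
If $H=0$, then every $\beta_i$ equals $\alpha_j$.
In that case \eqref{eq:m1} and \eqref{eq:m2} force $m_i=\beta_i$, and we take $\Xi_i=1$.

Otherwise, define probabilities $w_i=\mu_i(b_i-a)/H$, and let $\bar m=\sum_iw_im_i$.
By \eqref{eq:m1}, $\bar m<1$ and $\bar m\le\rho_j\le m_i/\beta_i\le1$.
So there are $\eta_i\in[0,1]$ with
\[
m_i/\beta_i=\eta_i+(1-\eta_i)\bar m .
\]
We have $\sum_i\mu_ib_i=\kappa+H$.
Also $b_im_i/\beta_i=(1+a)m_i+(b_i-a)m_i$, so \eqref{eq:m2} gives $\sum_i\mu_ib_im_i/\beta_i=\kappa+H\bar m$.
It follows that
\begin{equation}\label{eq:eta}
\sum_i\mu_ib_i\eta_i=\kappa,\qquad\sum_i\mu_ib_i(1-\eta_i)=H .
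\end{equation}
The second identity shows that $\sum_iw_i\eta_i>0$, since otherwise its left side would be at least $\sum_{i:\,b_i>a}\mu_ib_i>H$.

Define $\Omega$ as a product of a random number of factors.
At each stage, draw $i$ with probability $w_i$, multiply by an independent copy of $U_{b_i}$, and then stop with probability $\eta_i$.
This terminates almost surely.
Let $\Xi_i$ equal one with probability $\eta_i$, and a copy of $\Omega$ otherwise.
Then
\begin{equation}\label{eq:Omega}
\law(\Omega)=\sum_iw_i\,\law(U_{b_i}\Xi_i).
\end{equation}
Thus $\E\Omega$ solves the equation $u=\sum_iw_i\beta_i\{\eta_i+(1-\eta_i)u\}$, whose unique solution is $\bar m$.
This gives $\E\Xi_i=m_i/\beta_i$.

Finally, $(a+t)\E U_{b}^t=b-(b-a)\E U_b^t$ for $t\ge0$.
By \eqref{eq:eta} and \eqref{eq:Omega},
\begin{align*}
(a+t)\sum_i\mu_i\,\E(U_{b_i}\Xi_i)^t
&=\sum_i\mu_ib_i\,\E\Xi_i^t-H\sum_iw_i\,\E(U_{b_i}\Xi_i)^t\\
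&=(\kappa+H\,\E\Omega^t)-H\,\E\Omega^t=\kappa .
\end{align*}
So the two measures in the statement have the same moments, and hence are equal.
\end{proof}

\begin{prop}\label{prop:split}
Let $\Lambda_i\sim\Be(b_i,a_i+1)$.
There are $(0,1]$-valued variables $Y_{ij}$, $i\ne j$, such that $\sum_{j\ne i}\E Y_{ij}=1$ for every $i$, and
\begin{equation}\label{eq:split}
\sum_{i\ne j}\mu_i\,\law(\Lambda_iY_{ij})=(1-\mu_j)\Be(a_j,b_j+1)\qquad\text{for every }j.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:cond} and Lemma~\ref{lem:factor}, there is a variable $Y'_{ij}$ with
\[
\Be(b_i+1,a_i)\cdot Y'_{ij}=\Be(a_j+1,b_j).
\]
Comparing means gives $\E Y'_{ij}=e_j/(1-x_i)$.
Take $m_{ij}$ from Lemma~\ref{lem:matrix} and $\Xi_{ij}$ from Lemma~\ref{lem:power}, and set $Y_{ij}=\Xi_{ij}Y'_{ij}$.
By \eqref{eq:id1}, $\E Y_{ij}=e_jm_{ij}/(1-e_i)$, and these means sum to one over $j$ by \eqref{eq:m3}.

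By \eqref{eq:prod}, $\Lambda_i$ has the law of $U_{b_i}\cdot\Be(b_i+1,a_i)$.
So $\Lambda_iY_{ij}$ has the law of $U_{b_i}\Xi_{ij}\cdot\Be(a_j+1,b_j)$.
Now \eqref{eq:split} follows from Lemma~\ref{lem:power} and the identity $U_{a_j}\cdot\Be(a_j+1,b_j)=\Be(a_j,b_j+1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{A:main}

If (a) holds, multinomial sampling with probabilities $(Z_1,\dots,Z_K,1-\sum_jZ_j)$ gives (b) at every depth.
If (b) holds, taking expectations gives $\sum_j\mu_j\le1$.
Moreover, $\Prob(W_i=M)\le\Prob(W_j=0)$ for $i\ne j$.
As $M\to\infty$, these probabilities are asymptotic to positive multiples of $M^{-b_i}$ and $M^{-a_j}$, respectively.
Hence $a_j\le b_i$, and (c) holds.
The last sentence of the theorem follows by taking expectations.
It remains to prove that (c) implies (a).

\medskip\noindent\textbf{Reduction to a composition.}
Suppose that $\sum_j\mu_j<1$.
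Let $a_m=\max_ja_j$, and add two taxa, each with mean $\mu_0=(1-\sum_j\mu_j)/2$ and parameters
\[
b_0=a_m,\qquad a_0=\frac{a_m\mu_0}{1-\mu_0}.
\]
Since $\mu_0<1/2$, we have $a_0<b_0=a_m\le b_i$ for $i\ne m$.
Since $\mu_0<1-\mu_m$, we have $a_0<a_m(1-\mu_m)/\mu_m=b_m$.
So the enlarged family satisfies \eqref{eq:cond}, and we may assume that $\sum_j\mu_j=1$.

If $K=2$, then $a_1a_2=b_1b_2$.
So \eqref{eq:cond} forces $(a_2,b_2)=(b_1,a_1)$, and we take $Z_2=1-Z_1$.
Assume from now on that $K\ge3$.

We record one consequence of \eqref{eq:cond} and Lemma~\ref{lem:factor}.
For each $i$, there are $(0,1]$-valued variables $Y_j$, $j\ne i$, such that
\begin{equation}\label{eq:neutral}
\Be(b_i,a_i)\cdot Y_j=\Be(a_j,b_j),\qquad\sum_{j\ne i}\E Y_j=\sum_{j\ne i}\frac{\mu_j}{1-\mu_i}=1 .
\end{equation}

\medskip\noindent\textbf{Case 1: $b_j\ge1$ for every $j$.}
Keep the means fixed, and replace $\gamma_j$ with $(1-t)\gamma_j+t\min_l\gamma_l$ for $t\in(0,1]$.
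This does not decrease any $b_j$.
A constant vector satisfies the linear inequalities \eqref{eq:cone} strictly, because $\mu_i+\mu_j<1$.
Hence the new parameters satisfy \eqref{eq:strict}, and Theorem~\ref{thm:stick} gives a composition for each $t$.
The simplex is compact, so these compositions have a weak limit point as $t\to0$.
It has the required margins.

\medskip\noindent\textbf{Case 2: $b_i<1\le a_i$ for some $i$.}
The $\Be(b_i,a_i)$ density is nonincreasing.
By Khinchin's representation, it is the density of $U\Lambda$ for some $[0,1]$-valued $\Lambda$.
Apply Lemma~\ref{lem:mono}(ii) with this $\Lambda$ and the $Y_j$ in \eqref{eq:neutral}.

\medskip\noindent\textbf{Case 3: $a_i<1$ and $b_i<1$ for some $i$.}
By \eqref{eq:cond}, $a_j<1$ for every $j$.
Label the taxa so that $\mu_1$ is the largest mean; then $a_j\le b_j$ for $j\ne1$.
Let $f_j$ and $F_j$ be the density and distribution function of $\Be(a_j,b_j)$.

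Lemma~\ref{lem:mono}(ii) provides the following laws of compositions.
\begin{itemize}
\item For each $i$, the law $P_i$ obtained from the variables $\Lambda_i$ and $Y_{ij}$ of Proposition~\ref{prop:split}.
\item The law $P_*$ obtained from $i=1$, $\Lambda\sim\Be(b_1,a_1)$ and the $Y_j$ in \eqref{eq:neutral}.
\end{itemize}
Define the weights
\[
\omega_i=\big(1-\max(a_i,b_i)\big)_+,\qquad\lambda=(a_1-b_1)_+,\qquad\lambda_j=\lambda\ind\{j\ne1\}.
\]
Let $r_j$ be $f_j$ minus the density of the $j$th margin of the measure $Q=\lambda P_*+\sum_i\omega_i\mu_iP_i$.
We will show that each $r_j$ is nonnegative and nonincreasing.

If $X$ has density $q$, then $UX$ has density $\int_z^1q(y)y^{-1}dy$, and $1-U(1-X)$ has density $\int_0^zq(y)(1-y)^{-1}dy$.
The density of $1-\Lambda_j$ is $yf_j(y)/\mu_j$.
Therefore $r_j=g_j-h_j$, where
\begin{align*}
g_j(z)&=f_j(z)-\int_0^z\frac{\omega_jy+\lambda\ind\{j=1\}}{1-y}\,f_j(y)\,dy,\\
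h_j(z)&=\int_z^1\frac{q_j(y)+\lambda_jf_j(y)}{y}\,dy,
\end{align*}
and $q_j$ is the density of $\sum_{i\ne j}\omega_i\mu_i\,\law(\Lambda_iY_{ij})$.
By \eqref{eq:split}, $q_j(y)\le\omega_j^*(1-y)f_j(y)$, where $\omega_j^*=\max_{i\ne j}\omega_i$.
Thus $h_j(1-)=0$ and, almost everywhere,
\begin{equation}\label{eq:h}
-h_j'(z)\le f_j(z)\left\{(\omega_j^*+\lambda_j)\frac{1-z}{z}+\lambda_j\right\}.
\end{equation}

If $b_j\ge1$, then $g_j=f_j$.
If $b_j<1$, then integrating the identity
\[
\{zf_j(z)\}'=f_j(z)\left\{a_j+(1-b_j)\frac{z}{1-z}\right\}
\]
shows that $g_j(z)=(1-z)f_j(z)+\min(a_j,b_j)F_j(z)$.
In both cases $g_j\ge0$, and differentiating gives
\begin{equation}\label{eq:g}
-g_j'(z)\ge f_j(z)\left\{(1-a_j)\frac{1-z}{z}+\big(\min(b_j,1)-a_j\big)_+\right\}.
\end{equation}

We now compare the coefficients in \eqref{eq:h} and \eqref{eq:g}.
If $\lambda_j=0$, it is enough to note that $\omega_i\le(1-b_i)_+\le1-a_j$ for $i\ne j$.
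If $\lambda_j>0$, then $j\ne1$ and
\[
a_j\le b_1<a_1\le\min(b_j,1).
\]
This gives $\lambda_j\le\min(b_j,1)-a_j$.
In this case $\omega_i\le1-a_1$ for every $i$, so also $\omega_j^*+\lambda_j\le1-b_1\le1-a_j$.
Hence $r_j'\le0$ almost everywhere.
Since $r_j$ is locally absolutely continuous and $r_j(1-)\ge0$, it is nonincreasing and nonnegative.

All the $r_j$ have the same total mass $\zeta=1-\lambda-\sum_i\omega_i\mu_i\geq0$.
Their first moments also sum to $\zeta$, because $\sum_j\mu_j=1$ and $Q$ is supported on the simplex.
If $\zeta=0$, then $Q$ is the required law.
Otherwise, Lemma~\ref{lem:mono}(i) gives the law $P_0$ of a composition with marginal densities $r_j/\zeta$.
Then $Q+\zeta P_0$ is the law of a composition with marginal densities $f_j$.

The three cases are exhaustive, so the theorem is proved.\qed

\section{Proofs for Section~\ref{s:cons}}\label{A:cons}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
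Let $v$ be an internal node other than the root.
Then $Z_v$ is the sum of its children exactly when the children and $1-Z_v\sim\Be(b_v,a_v)$ form a composition.
For this family, Theorem~\ref{thm:main} gives conditions (i)--(iii) at $v$.
At the root, it gives (i) and (ii).
This proves necessity.
Conversely, under these conditions each internal node has a joint law with its children that has the right margins and the right sum.
Starting at the root, draw the children of each node $v$ from their conditional law given $Z_v$.
By induction, every node has the prescribed distribution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gamma}]
If the variables exist, then their means add and $X_j\le X_0$.
Comparing the tails at zero gives $a_j\le a_0$, and comparing the tails at infinity gives $c_j\ge c_0$.

Conversely, for large $L$ consider $\Be(c_0L-a_0,\,a_0)$ together with $\Be(a_j,\,c_jL-a_j)$ for $j\ge1$.
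Their means sum to one.
They satisfy \eqref{eq:cond}, because $a_j\le a_0$, $c_0L-a_0\le c_jL-a_j$, and $a_j\le c_iL-a_i$ for large $L$.
So they are the margins of a composition $(Z_0,\dots,Z_K)$.
The vector $L(1-Z_0,Z_1,\dots,Z_K)$ has first coordinate equal to the sum of the others, and its margins converge to $G_0,\dots,G_K$ as $L\to\infty$.
By tightness it has a weak limit point, which is the required vector.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logit}]
The functions $\mu_j(x)$ are meromorphic, so the identity $\sum_j\mu_j(x)=1$ extends to the complex plane.
Suppose that $|d_1|=\max_j|d_j|>0$.
Then $\mu_1$ has a simple pole at $x_0=(\mathrm{i}\pi-c_1)/d_1$, with residue $1/d_1$.
Since $|d_j|\le|d_1|$, the function $\mu_j$ has a pole at $x_0$ only if $(c_j,d_j)=\pm(c_1,d_1)$, and its residue is then $\pm1/d_1$.
The residues must cancel, so the minus sign occurs for some $j$.
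But then $\mu_1+\mu_j=1$, which is impossible when $K\ge3$.
\end{proof}

\end{document}
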